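# Classifying the Decision Problem for Regular First Order Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regular first order theory is a set of formulae recognised by a tree automaton. Mathur, Mestel and Viswanathan asked for which prefix-vocabulary classes one can decide whether some formula of such a theory has a model (*disjunctive* satisfiability), or whether all of them have a common model (*conjunctive* satisfiability). We answer the first question for every standard class: the problem is undecidable exactly when the class contains one of ten minimal classes. In particular it is decidable for quantifier-free formulae, as they conjectured. We answer the second question for every standard class without function symbols, where the boundary is different. Of the seven maximal classes that are decidable for single formulae, only Gödel's stays decidable in the disjunctive sense, and none does in the conjunctive sense.

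## 1 Introduction

For single first order formulae, it is known exactly which restrictions on the quantifier prefix and the vocabulary make satisfiability decidable [4]. Questions in verification and synthesis often concern an infinite set $T$ of formulae, with one member for each execution or each candidate program. This led Mathur, Mestel and Viswanathan [14] to study the satisfiability of $\bigvee T$ and of $\bigwedge T$ when $T$ is a regular tree language.

They proved both problems undecidable for $[\exists^*\forall^3,(0,2),(0)]_=$ and $[\exists^*,(0),(2)]_=$. They proved both decidable for purely existential and purely universal function-free formulae, and the conjunctive problem decidable for quantifier-free formulae. They proposed a full classification as a challenge, and singled out three questions:

1. Is disjunctive satisfiability decidable for quantifier-free formulae?
2. What happens for $[\exists^*\forall,\mathrm{all},(0)]_=$ and $[\exists^*\forall^2,\mathrm{all},(0)]_=$?
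3. Does Rabin's class $[\mathrm{all},(\omega),(1)]_=$ stay decidable?

### 1.1 Our Contributions

Our main result is the complete classification for the disjunctive problem. The notation is recalled in Section 2. As in [14], every class may use constants.

**Theorem 1.1.** *Let $\mathcal C$ be a standard class with equality or with at least one relation symbol. Disjunctive satisfiability for regular $\mathcal C$-theories is undecidable if $\mathcal C$ contains one of U1–U10. Otherwise it is decidable, and $\mathcal C$ is contained in one of D1–D8 for some $n\in\mathbb N$.*

| | Undecidable | | Decidable |
|---|---|---|---|
| U1 | $[\forall\exists\forall,(0,1),(0)]$ | D1 | $[\mathrm{all},(\omega),(0)]_=$ |
| U2 | $[\forall^3\exists,(0,1),(0)]$ | D2 | $[\exists^n\forall^*,\mathrm{all},(0)]_=$ |
| U3 | $[\forall^2\exists,(0,1),(0)]_=$ | D3 | $[\exists^*\forall\exists^*,\mathrm{all},(0)]_=$ |
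| U4 | $[\forall,(0),(2)]_=$ | D4 | $[\exists^*\forall^2\exists^*,\mathrm{all},(0)]$ |
| U5 | $[\forall,(0),(0,1)]_=$ | D5 | $[\exists^*\forall^2,\mathrm{all},(0)]_=$ |
| U6 | $[\exists^*\forall^3,(0,1),(0)]$ | D6 | $[\exists^*,\mathrm{all},\mathrm{all}]$ |
| U7 | $[\exists^*,(0),(1)]_=$ | D7 | $[\exists^n,\mathrm{all},\mathrm{all}]_=$ |
| U8 | $[\forall^*,(0),(1)]_=$ | D8 | $[\exists^n\forall^n,(0),(1)]_=$ |
| U9 | $[\forall,(1),(1)]$ | | |
| U10 | $[\forall\exists,(0),(1)]_=$ | | |

U1–U5 are already undecidable for single formulae. U6 and U7 sharpen the two undecidability theorems of [14] to minimal classes, and D7 answers the first question positively.

For the conjunctive problem we classify all function-free classes.

**Theorem 1.2.** *Let $\mathcal C$ be a standard class without function symbols. Conjunctive satisfiability for regular $\mathcal C$-theories is undecidable if and only if $\mathcal C$ contains U1, U2, U3 or one of*

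- V1: $[\exists^*\forall^2,(0,1),(0)]$,
- V2: $[\exists\forall^2\exists^*,(0,1),(0)]$,
- V3: $[\exists\forall^*,(0,1),(0)]$,
- V4: $[\exists^*\forall,(0,1),(0)]_=$,
- V5: $[\exists\forall\exists^*,(0,1),(0)]_=$.

So both classes in the second question are decidable disjunctively and undecidable conjunctively.

With function symbols we do not obtain a full conjunctive classification. We prove the following, which together with U7 answers the third question negatively for both problems.

**Theorem 1.3.** *Conjunctive satisfiability for regular theories is undecidable for U7, U8, $[\exists,(0),(2)]_=$, $[\exists,(0),(0,1)]_=$ and $[\exists\forall,(1),(1)]$.*

## 2 Preliminaries

We use the definitions of [14, §3]. Formulae are in negation normal form. Implications and outer negations are abbreviations, and $\top,\bot$ stand for fixed ground formulae. A formula has prefix $s$ if $s$ lists its quantifier occurrences in some order compatible with their nesting.

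**Classes.** The class $[\Pi,p,f]$ allows prefixes from $\Pi$, with $p_i$ relation symbols and $f_i$ function symbols of arity $i$. The subscript $=$ allows equality. In a standard class, $\Pi$ is either the set of all prefixes or is given by a word over $\forall,\exists,\forall^*,\exists^*$, and it is closed under deleting quantifiers. When comparing classes, a symbol may stand for one of lower positive arity, its spare arguments being filled by a constant.

Satisfiability of single sentences is undecidable for the following classes [4, Chapter 1]:

- $[\exists^*\forall\exists\forall,(0,1),(0)]$ and $[\exists^*\forall^3\exists,(0,1),(0)]$ (Surányi);
- $[\exists^*\forall^2\exists,(0,1),(0)]_=$ (Goldfarb);
- U4 and U5 (Gurevich).

Replacing leading existential variables by constants shows that both of our problems are undecidable for U1–U5.

**Regular theories.** A theory is given by a regular tree grammar, so it has finitely many symbols and variable names. We assume that it has a constant and that every non-terminal generates something. A *literal production* has as its right side an atom or negated atom whose arguments are term non-terminals. Free variables act as constants, and a grammar can record which variables are bound. We may therefore assume that theories consist of sentences.

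**Lemma 2.1.** *From a regular theory $T$ with prefixes in $\exists^n\forall^m$ one can compute a regular set $L$ of quantifier-free formulae such that $\bigvee T$ is satisfiable if and only if $\forall x_1\dots\forall x_m\,\theta$ is satisfiable for some $\theta\in L$.*

*Proof.* Delete the quantifiers, giving each existential one its own fresh constant and each universal one its own variable $x_i$. A grammar can do this: each non-terminal carries the current substitution and a supply of unused names, which it divides among its children. ∎

## 3 Bounded model properties

In this section there are no function symbols, and $k$ is one more than the number of variable names. We use two criteria from the proof of [14, Theorem 1.1].

**Lemma 3.1.** *Disjunctive satisfiability is decidable for a class if its satisfiable formulae have models of size computably bounded in $k$ and the vocabulary. Conjunctive satisfiability is decidable if $\bigwedge T$ has a finite model whenever it is satisfiable.*

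*Proof.* For finite $M$, both $M\models\bigvee T$ and $M\models\bigwedge T$ are decidable [14, Corollary 4.3]. In the first case, try all structures within the bound. In the second, search in parallel for a finite model and for a refutation of a finite subset of $T$. ∎

### 3.1 Rich structures

The *type* of a tuple over a set $K$ is the set of atoms, including equalities, with parameters from $K$ that the tuple satisfies.

**Definition 3.2.** Let $K$ be a finite structure. Let $\mathcal K$ be a class of extensions of $K$ that contains $K$ and is closed under isomorphisms fixing $K$. We call $\mathcal K$ *local* if:

1. an extension belongs to $\mathcal K$ exactly when all its substructures $K\cup X$ with $|X|\le2$ do;
2. any two one-point extensions in $\mathcal K$, possibly isomorphic, occur at the two new points of a two-point extension in $\mathcal K$.

A structure $N\in\mathcal K$ is *rich* if, for all $X\subseteq N$ with $|X|\le k$, every one-point extension of $K\cup X$ in $\mathcal K$ embeds in $N$ over $K\cup X$.

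**Lemma 3.3.** *A local class has a finite rich member, of size computably bounded in $|K|$, $k$ and the vocabulary.*

*Proof.* We use the random construction of Fagin [8] and of Gurevich and Shelah [11]. Take $m$ new points for each of the $t$ one-point extensions of $K$ in $\mathcal K$, counted up to isomorphism. For each pair of new points, choose uniformly a two-point extension as in condition 2. Decide each atom involving three or more new points by a fair coin. Make all these choices independently. By condition 1 the result is in $\mathcal K$.

Let $1/\varepsilon$ be the number of interpretations of the relation symbols on $|K|+k+1$ points. Fix $X$, condition on the structure on $K\cup X$, and fix a one-point extension of it in $\mathcal K$. There are at least $m-k$ points outside $X$ with the required type over $K$. Each realises the extension independently with probability at least $\varepsilon$. So richness fails with probability at most $(tm+1)^k\varepsilon^{-1}(1-\varepsilon)^{m-k}$. Since $t\le1/\varepsilon$, this is below $1$ for a computable $m$. ∎

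Let $M,N\in\mathcal K$ with $N$ rich. Suppose that tuples $\bar a$ in $M$ and $\bar e$ in $N$, of length at most $k$, have the same type over $K$. Then for each $a\in M$ there is $e\in N$ such that $\bar aa$ and $\bar ee$ have the same type over $K$. We call this the *forth property*. By induction, every existential formula with $k$ variable names that is true of $\bar a$ in $M$ is true of $\bar e$ in $N$.

### 3.2 Models of single formulae

**Proposition 3.4.** *In D1–D5, satisfiable formulae have models of size computably bounded in $k$ and the vocabulary. Hence disjunctive satisfiability is decidable for these classes.*

*Proof.* Let $M\models\varphi$. For D1, keep the constants and, for each pattern of the unary relations, $k$ other elements with that pattern, or all of them if there are fewer. By the usual induction on formulae, this preserves every sentence with $k$ variable names. For D2, keep the constants and the at most $n$ existential witnesses.

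For D4, first replace $M$ by $M\times\mathbb N$, with relations pulled back along the projection. This preserves equality-free sentences and gives every element infinitely many copies.

For D3–D5, descend from the root of $\varphi$, starting with all variables assigned to a constant. Follow both sides of each conjunction and one true side of each disjunction, and choose a witness at each existential quantifier. Stop at literals and at universal quantifiers.

The descent reaches at most two universal subformulae, which we call *blocks*. Each is true under the assignment with which it is reached. Let $P$ consist of the constants and the at most $2k$ values of these assignments. Each block is equivalent to a formula $\forall\bar y\,\psi$ with $k$ variable names, where $\psi$ is existential and $|\bar y|\le2$. In D3 we have $|\bar y|=1$, and in D5 the formula $\psi$ is quantifier-free.

We now define $K\supseteq P$ and a local class $\mathcal K$ containing $M$. Condition 1 of Definition 3.2 is immediate in each case.

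**D3.** Let $K=P$, and require every element to have a type over $K$ that is realised in $M$. Condition 2 holds because the relations between new points are unconstrained.

**D4.** Let $K=P$, and require every pair to have a type over $K$ that is realised in $M$. Condition 2 holds within $M$, thanks to the copies.

**D5.** Let $K$ consist of $P$ and all elements that are the only realisation of their type over $P$. Its size is computably bounded. Require every element to have a type over $K$ realised in $M$, and every pair to have a type over $P$ realised in $M$.

To check condition 2, let the two extensions be given by $a,b\in M\setminus K$. If $a\ne b$, use $K\cup\{a,b\}$. If $a=b$, pick $a'\ne a$ with the same type over $P$. Give both new points the type of $a$ over $K$, and give the pair the type of $(a,a')$ over $P$.

In each case let $N$ be given by Lemma 3.3. The blocks hold in $N$ under their assignments. For D3 and D4 this follows from the forth property, since every value of $\bar y$ in $N$ has a type over $K$ realised in $M$. For D5 it follows from the condition on pairs.

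Now repeat the descent in $N$, choosing witnesses by the forth property. Elements of $K$ are matched with themselves, so the blocks are reached with the same assignments. Thus $N\models\varphi$. ∎

### 3.3 Models of whole theories

**Proposition 3.5.** *A satisfiable $\bigwedge T$ has a finite model, so that conjunctive satisfiability is decidable, in each of the following cases:*

1. *D1 and $[\forall^*,\mathrm{all},(0)]_=$;*
2. *$[\forall\exists^*,\mathrm{all},(0)]_=$ and $[\forall^2\exists^*,\mathrm{all},(0)]$;*
3. *subclasses of D2, D3 or D4 with finitely many prefixes;*
4. *$[\exists^*\forall\exists^*,\mathrm{all},(0)]$.*

*Proof.* In cases 1 and 2, the finite model built above does not depend on $\varphi$. In case 2 this is because $P$ consists of the constants alone.

In case 3, $T$ has only finitely many members up to equivalence. Their conjunction is equivalent to one sentence of D2 (with a larger $n$), D3 or D4 respectively, so Proposition 3.4 applies.

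In case 4, let $M\models\bigwedge T$ and replace $M$ by $M\times\mathbb N$. Write $\mathrm{tp}(\bar a)$ for the set of equality-free atoms, possibly with constants, that $\bar a$ satisfies. For $b\in M$ put $\pi(b)=\{\mathrm{tp}(b,a):a\in M\}$. The *profile* of $\bar q\in M^k$ is
$$\{(\mathrm{tp}(\bar q,b),\ \pi(b)):b\in M\}.$$

There are finitely many profiles. Using the copies, choose representatives $\bar p_1,\dots,\bar p_s$ whose entries are all distinct and are not constants. Let $K$ consist of these entries and the constants. Let $\mathcal K$ contain the extensions of $K$ in which, for every $i$ and every element $e$, there is $b\in M$ with $\mathrm{tp}(\bar p_i,e)=\mathrm{tp}(\bar p_i,b)$. This class is local and contains $M$. We show that a finite rich $N\in\mathcal K$ satisfies every $\varphi\in T$.

Descend through $\varphi$ in $M$ as before. If no block is reached, the forth property suffices. Otherwise a single block $\forall y\,\psi$ is reached, with assignment $\bar q$. Let $\bar p=\bar p_i$ have the same profile as $\bar q$.

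A *match* is a partial map $h$ from $N$ to $M$ with three properties:

- it preserves and reflects equality-free atoms;
- it fixes the constants and sends $\bar p$ to $\bar q$;
- its domain has at most one further element $e_0$ of $K$, and $\pi(h(e_0))=\pi(e_0)$.

**Matches extend.** Suppose that $\operatorname{dom}h$ has at most $k$ elements outside $K$, and let $a\in M$. We describe a new point $e$. Decide the atoms on $\operatorname{dom}h\cup\{e\}$ by putting $h(e)=a$. For each $j\ne i$, give $(\bar p_j,e)$ the type $\mathrm{tp}(\bar p_j,a_j)$. Here $a_j=a$ unless $e_0$ is an entry of $\bar p_j$. In that case choose $a_j$ with $\mathrm{tp}(e_0,a_j)=\mathrm{tp}(h(e_0),a)$, as the third property allows.

These prescriptions overlap only on atoms in $e$, $e_0$ and the constants, and there they agree. Decide all remaining atoms arbitrarily. The extension lies in $\mathcal K$: for $j\ne i$ the condition holds by construction, and for $j=i$ it holds because $\bar p$ and $\bar q$ have the same profile. By richness, such a point $e$ exists in $N$.

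We can always discard points outside $K$ that no variable currently names. It follows that an existential formula true of $h(\bar e)$ in $M$ is true of $\bar e$ in $N$.

**The block holds at $\bar p$.** Every $e\in N$ lies in the domain of a match with at most one element outside $K$. For $e\notin K$ this follows from the definition of $\mathcal K$ and the equality of profiles. For $e\in K$ it follows from the equality of profiles alone. Hence $N\models\forall y\,\psi$ at $\bar p$.

Finally, repeat the descent in $N$. At the last quantifier above the block that binds a given variable, choose the corresponding entry of $\bar p$. At every other existential quantifier, extend the match. This gives $N\models\varphi$. ∎

## 4 Undecidable classes

### 4.1 Counter machines

We begin with the idea, from [14, §5], of describing a run by requantifying a few variables. A two-counter machine is a finite graph whose edges increment, decrement or zero-test a counter. Below, $\rho$ ranges over its paths from the initial to the final state. A path is *feasible* if, starting from zero counters, it never decrements a zero counter and passes all its zero tests. The existence of a feasible path is undecidable [15].

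Let $Z(x)$ and $S(x,y)$ be quantifier-free formulae, meant to express zero and successor. We define existential formulae $\mathrm{ok}_\rho$ and $\mathrm{fail}_\rho$ by recursion on $\rho$. In the table, $x$ holds the counter concerned. The variable $x'$ is a spare one, which exchanges roles with $x$ after an increment or decrement. The rest of the path is $\rho'$.

| First instruction | $\mathrm{ok}_\rho$ | $\mathrm{fail}_\rho$ |
|---|---|---|
| none | $\top$ | $\bot$ |
| increment | $\exists x'(S(x,x')\wedge\mathrm{ok}_{\rho'})$ | $\exists x'(S(x,x')\wedge\mathrm{fail}_{\rho'})$ |
| decrement | $\neg Z(x)\wedge\exists x'(S(x',x)\wedge\mathrm{ok}_{\rho'})$ | $Z(x)\vee\exists x'(S(x',x)\wedge\mathrm{fail}_{\rho'})$ |
| zero test | $Z(x)\wedge\mathrm{ok}_{\rho'}$ | $\neg Z(x)\vee\mathrm{fail}_{\rho'}$ |

We close both formulae with $\exists x_1\exists x_2(Z(x_1)\wedge Z(x_2)\wedge\cdots)$. Both families are regular, since a non-terminal only has to record the state and the roles of three variables.

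The formulae $\lambda_0(x)=Z(x)$ and $\lambda_{n+1}(x)=\exists x'(S(x',x)\wedge\lambda_n(x'))$ also form a regular family. Write $L_n$ for the set defined by $\lambda_n$.

A structure is *graded* if, for every $n$, no element of $L_{n+1}$ satisfies $Z$, and all $S$-predecessors of elements of $L_{n+1}$ lie in $L_n$. A *chain* is a sequence $a_0,a_1,\dots$ such that $S(a_n,a_{n+1})$ always holds and $Z(a_n)$ holds exactly for $n=0$.

**Lemma 4.1.** *In a graded structure, $\mathrm{ok}_\rho$ implies that $\rho$ is feasible, and $\mathrm{fail}_\rho$ implies that it is not. In a structure with a chain, both converses hold.*

*Proof.* In a graded structure, as long as the path has been feasible, a counter with value $n$ is held by an element of $L_n$, whatever witnesses are chosen. So $Z$ tests it correctly. Given a chain, use $a_n$ as the witness for the value $n$. ∎

**Theorem 4.2.** *Disjunctive satisfiability is undecidable for U6–U8. Conjunctive satisfiability is undecidable for U7, U8 and V1–V5.*

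*Proof.* In each case we give $Z$, $S$ and some axioms. The axioms hold in a structure on $\mathbb N$ in which $Z$ defines zero and $S$ defines the successor. This structure is graded and has a chain.

Suppose the axioms force gradedness. By Lemma 4.1 they are consistent with some $\mathrm{ok}_\rho$ exactly when there is a feasible path. They are consistent with all the $\mathrm{fail}_\rho$ together exactly when there is none. If the axioms force a chain instead, the same holds with $\neg\mathrm{fail}_\rho$ and $\neg\mathrm{ok}_\rho$ respectively. The disjunctive reductions use at most one axiom, which we conjoin to every formula.

**U7.** Let $Z(x)$ be $x=c$, and let $S(x,y)$ be $fy=x\wedge y\ne c$. No element has two predecessors and $c$ has none, so every structure is graded.

**U8.** Let $Z(x)$ be $x=c$, and let $S(x,y)$ be $fx=y$. The axiom $\forall x\,fx\ne c$ forces a chain.

In the remaining cases the only relation symbol is $R$. The intended structure has $c=0$, and $R(m,n)$ holds exactly when $n\in\{m,m+1\}$. Put
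$$Z(x):=R(x,c),\qquad S(x,y):=R(x,y)\wedge\neg R(y,x),\qquad E(x,y):=R(x,y)\wedge R(y,x).$$

**U6, V1 and V2.** Let $\gamma(x,y,z)$ be the conjunction of
$$E(x,y)\to\big((Z(x)\leftrightarrow Z(y))\wedge(S(x,z)\leftrightarrow S(y,z))\wedge(S(z,x)\leftrightarrow S(z,y))\big),\tag{1}$$
$$\big((Z(y)\wedge Z(z))\vee(S(x,y)\wedge S(x,z))\vee(S(y,x)\wedge S(z,x))\big)\to E(y,z),\tag{2}$$
$$S(y,z)\to\neg Z(z).\tag{3}$$
For U6 the axiom is $\forall x\forall y\forall z\,\gamma$. For V1 and V2 the axioms are $\exists x(\lambda_n(x)\wedge\forall y\forall z\,\gamma)$ for $n\ge0$. These have both the prefix $\exists^{n+1}\forall^2$ and the prefix $\exists\forall^2\exists^n$. In either case, every non-empty $L_n$ has an element $x_n$ satisfying $\forall y\forall z\,\gamma$.

We claim that any two elements of $L_n$ are $E$-related. For $n=0$ this is (2). If it holds for $n$, then by (1) all of $L_{n+1}$ consists of successors of $x_n$, and (2) gives the claim for $n+1$.

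Now let $a\in L_{n+1}$ and $S(b,a)$. By (1) at $x_{n+1}$ we have $S(b,x_{n+1})$. Since also $S(x_n,x_{n+1})$, condition (2) gives $E(x_n,b)$. By (1) at $x_n$, the elements $b$ and $x_n$ agree on $Z$ and have the same predecessors. Hence $b\in L_n$. Together with (3), this proves gradedness.

**V3.** Take the axioms $Z(c)$ and
$$\exists x\big(\neg Z(x)\wedge\forall y(\neg\lambda_n(y)\vee S(y,x))\big)\qquad(n\ge0).$$
Put $a_0=c$, and let $a_{n+1}$ witness the $n$th axiom. Inductively $a_n\in L_n$, so these elements form a chain.

**V4 and V5.** Take the axiom $\forall y((Z(y)\to y=c)\wedge\neg S(y,c))$. For V4 add, for every $n$,
$$\exists x\exists x'\big(\lambda_n(x)\wedge\forall y((S(x,y)\to y=x')\wedge(S(y,x')\to y=x))\big).$$
For V5 add instead, for every $n$,
$$\exists x\forall y\big(y=x\vee\exists z(\lambda_n(z)\wedge\neg S(z,y))\big),$$
together with the same sentence with $S(y,z)$ in place of $S(z,y)$. In both cases induction gives $|L_n|\le1$ for all $n$. The axioms then give each element of $L_{n+1}$ only one predecessor, so they force gradedness. ∎

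**Remark.** A satisfiable formula of V3 has a model with at most one element besides the constants. So a bounded model property for single formulae does not imply conjunctive decidability, contrary to the first half of [14, Theorem 1.1] as stated. Jin and Mathur [12] state that theorem with the bound imposed on finite conjunctions, and V3 shows that such a change is necessary. The applications in [14] concern classes closed under conjunction and are unaffected.

### 4.2 One function and one universal quantifier

With boundedly many quantifiers, a formula can no longer follow a run step by step. Instead, the exponent of a term $f^nx$ will determine the width of a computation table. A regular grammar cannot make two exponents equal, so any agreement between exponents must be forced by the formula.

**Lemma 4.3.** *The following problem is undecidable. We are given a finite alphabet $\Gamma$, distinct letters $\alpha,\beta,s,h$, and a map $F:\Gamma^3\to\Gamma\setminus\{\alpha,\beta\}$ with $F^{-1}(s)=\{\alpha\beta\beta\}$. For $N\ge3$, define the infinite word $w^N$ by*
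$$w_0\cdots w_{N-1}=\alpha\beta^{N-1},\qquad w_{i+N}=F(w_iw_{i+1}w_{i+2})\quad(i\ge0).$$
*Does $h$ occur in some $w^N$?*

*Proof.* We reduce from halting on the empty input. Take a deterministic Turing machine with a one-way tape whose first cell, and no other, holds a permanent marker. We may assume that the head moves at every step, never moves left from the marker, never re-enters its initial state, and halts only on the marker.

Let $\Gamma$ consist of $\alpha$, $\beta$ and the possible contents of a cell, including the state when the head is there. Let $s$ and $h$ be the marker with the initial and halting states. Put $F(\alpha\beta\beta)=s$. On other triples, let $F$ give the next content of the middle cell, reading $\alpha$ and $\beta$ as blanks. We make one exception: a head arriving at the marker from the left is dropped. If heads would arrive from both sides, keep either one.

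Cut $w_Nw_{N+1}\cdots$ into rows of length $N-1$. The first row is the initial configuration, and no head can cross a row boundary. So the rows are the successive configurations for as long as the machine runs within $N-1$ cells, and there is no head afterwards. ∎

For the next two proofs, identify $\Gamma$ with $\{1,\dots,m\}$.

**Theorem 4.4.** *Disjunctive satisfiability is undecidable for U9.*

*Proof.* Put $q=m+4$, and code the letter $a$ by the block $110^a10^{m+1-a}$ of length $q$. For a word $u$, let the quantifier-free formula $K_u(x)$ say that the bits $P(x),P(fx),\dots$ begin with the code of $u$. Call $ab$ *allowed* if $b\ne\alpha$ and if $b\in\{\beta,s\}$ implies $a\in\{\alpha,\beta\}$. Put
$$\sigma(x)=\bigwedge_a\Big(K_a(x)\to\bigvee_{ab\text{ allowed}}K_{ab}(x)\Big),\qquad \chi(x)=\bigvee_{\tau\in\Gamma^3}K_\tau(f^{q-2-F(\tau)}x).$$
The theory consists of the sentences
$$K_{\alpha\beta\beta}(f^qc)\ \wedge\ P(f^{qj+2+h}c)\ \wedge\ \forall x\big(\sigma(x)\wedge(\chi(x)\to P(f^{q(N+1)}x))\big)$$
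for $j\ge1$ and $N\ge3$. It is regular because $j$ and $N$ each occur once.

In a model of such a sentence, the bits from $f^qc$ onwards code a word $w$ whose adjacent pairs are allowed. Let $\tau=w_iw_{i+1}w_{i+2}$. Then $\chi$ holds at $f^{qi+2+F(\tau)}c$. Hence the block for $w_{i+N}$ has a $1$ at offset $2+F(\tau)$, which means $w_{i+N}=F(\tau)$.

In particular $w_N=s$. Working backwards through the allowed pairs gives $w_0\cdots w_{N-1}=\alpha\beta^{N-1}$. Thus $w=w^N$, and $w_{j-1}=h$.

Conversely, suppose that $h$ occurs in $w^N$. On $\mathbb N$ with successor, interpret $P$ by $0^q$ followed by the code of $w^N$. The pattern $11$ occurs only at the starts of blocks, so this is a model for a suitable $j$. ∎

Without relation symbols, we store information in the places where $f$ fails to be injective.

**Theorem 4.5.** *Disjunctive satisfiability is undecidable for U10.*

*Proof.* Number the triples $\tau=\tau_0\tau_1\tau_2$ by $1,\dots,m^3$, and put $g=3(m^3+m+1)$ and $q=2g$. For $N\ge3$, put $n=qN-5g$ and $w=w^N$.

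**Claims and moves.** For $i\ge0$ we attach claims to numbers as follows.

| Number | Claim |
|---|---|
| $A(i,a)=qi+3(m^3+a)$ | $w_i=a$ |
| $B(i,\tau)=qi+3\tau$ | $i\ge N$ and $w_{i-N}w_{i-N+1}w_{i-N+2}=\tau$ |
| $C(i,\tau)-j$, where $C(i,\tau)=qi+5g+3\tau$ and $j\in\{0,1,2\}$ | $w_{i+j}=\tau_j$ |

These numbers are distinct, as their residues modulo $q$ show. All other natural numbers are *idle*. In particular, the two numbers just below any $A(i,a)$ or $B(i,\tau)$ are idle. A number is *correct* if it is idle or its claim is true. A number $\ell\ge3$ is *clear* if $\ell$, $\ell-1$ and $\ell-2$ are all correct.

The *short moves* lead from $A(i,F(\tau))$ to $B(i,\tau)$, and from $C(i,\tau)-j$ to $A(i+j,\tau_j)$. They fall into finitely many families. Each family subtracts a constant $\delta\ge1$ from the members of an arithmetic progression $U$, and neither depends on $N$. The *long moves* lead from $B(i+N,\tau)$ to $C(i,\tau)$, and subtract $n$.

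The definition of $w$ gives:

> $(\ast)$ A number that is not idle is correct if and only if it is $A(0,\alpha)$, or is $A(i,\beta)$ with $1\le i<N$, or has a move to a clear number.

**The formulae.** We use constants $c,c',d,e,o,b$. Say that $x$ has *level* $\ell$ if $f^\ell x=c$, and write $x\in[U]$ for $\bigvee_{\ell\in U}f^\ell x=c$. For the moment we allow infinite disjunctions. The ground part of the sentence says that $c,c',d$ are distinct and that
$$fc=fc'=fd=d,\qquad f^{n+3}e=c',\qquad o\in[\{A(i,h):i\ge0\}],\qquad b\ne o,\qquad f^3b=f^3o.$$
It follows that an element has at most one level. The elements $e,fe,\dots,f^{n+3}e$ are distinct and have no level. The orbit of $o$ has at most one element at each level.

Let $u,v\ge0$ be two further exponents. Let $\mathsf{Ne}$ be the literal $f^2y\ne f^ux$, and let $\mathsf{Eq}$ be $f^3y=f^vx$. The rest of the sentence is $\forall x\exists y$ applied to the disjunction of the following cases.

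1. The level of $x$ is idle or is $A(0,\alpha)$.
2. $x\in[\mathbb N]\wedge\bigvee_jx=f^jo$.
3. $x\in[U]\wedge f^2y\ne f^{\delta+2}x\wedge f^3y=f^{\delta+3}x$, for a family $(U,\delta)$ of short moves.
4. $x\in[B]\wedge y\in[C]\wedge\mathsf{Ne}\wedge\mathsf{Eq}$, where $B$ and $C$ denote the sets of all $B(i,\tau)$ and all $C(i,\tau)$.
5. $x\in[\{A(i,\beta):i\ge1\}]\wedge f^{5g}y=d\wedge\mathsf{Eq}$.
6. $x=e\wedge f^3y=c'\wedge\mathsf{Eq}$.
7. $x=fe\wedge y=d\wedge\mathsf{Ne}$.
8. $(\bigvee_{j\ge2}x=f^je)\wedge f^2y=c'\wedge\mathsf{Ne}$.

**Regularity.** This disjunction has the form
$$\theta_0\vee(\theta_1\wedge\mathsf{Ne})\vee(\theta_2\wedge\mathsf{Eq})\vee(\theta_3\wedge\mathsf{Ne}\wedge\mathsf{Eq}).$$
The ground part makes $\theta_1$ and $\theta_2$ incompatible. We may therefore write it as
$$\theta_0\vee\big((\theta_1\vee\theta_2\vee\theta_3)\wedge(\mathsf{Ne}\vee\theta_2)\wedge(\mathsf{Eq}\vee\theta_1)\big).$$
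Now each of $N,u,v$ occurs in just one exponent.

Let $T$ contain all sentences obtained by choosing $N,u,v$ and replacing each infinite disjunction by any finite non-empty disjunction of its members. All index sets are ultimately periodic, so $T$ is regular. Each member of $T$ implies the corresponding infinitary sentence, and a finite model of an infinitary sentence satisfies some member of $T$. So it suffices to consider the infinitary sentences.

**From a model to an occurrence of $h$.** At $x=e$ only case 6 can apply, and it forces $v=n+3$. At $x=fe$ only case 7 can apply, and it forces $u\le n+2$. At $x=f^je$ with $2\le j\le n+3$ only case 8 can apply, and it forces $u\ne n+3-j$. Hence $u=n+2$.

We show by induction on $\ell$ that if level $\ell$ has two elements, then $\ell$ is correct. Take $x$ at level $\ell$ outside the orbit of $o$. Then one of cases 1, 3, 4 and 5 applies.

Case 1 is immediate. In case 5 we have $f^{qN}x=d$, so $\ell=A(i,\beta)$ with $1\le i<N$.

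In cases 3 and 4, there is a move from $\ell$ to the level $\ell-\delta$ of $y$, where $\delta=n$ in case 4. For $j=0,1,2$, the elements $f^jy$ and $f^{\delta+j}x$ are distinct and have level $\ell-\delta-j$. By induction $\ell-\delta$ is clear, and $(\ast)$ applies.

Finally, $b$ and $o$ are two elements at a level $A(i,h)$. Hence $w_i=h$.

**From an occurrence of $h$ to a model.** Suppose $w_i=h$. Put $H=A(i,h)$, $u=n+2$ and $v=n+3$. Take a path of length $H$ from $o$ to $c$, a separate path of length $n+3$ from $e$ to $c'$, and the fixed point $d$. For each clear $\ell\le H$, add a branch of three new elements at levels $\ell,\ell-1,\ell-2$, which joins the first path at level $\ell-3$. Let $b$ be the tip of the branch for $H$.

Case 2 covers the first path. Cases 6–8 cover the second path and $d$. An element $x$ of a branch has a correct level, so by $(\ast)$ there are three possibilities:

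- case 1 applies;
- case 5 applies, with $y=f^nx$;
- there is a move to a clear level. Then case 3 or 4 applies with $y$ the tip of the branch for that level, since $f^{\delta+2}x$ lies on the first path and $f^2y$ does not.

So this finite structure is a model. ∎

### 4.3 Conjunctive satisfiability with functions

*Proof of Theorem 1.3.* U7 and U8 were treated in Theorem 4.2.

Given $\forall x\,\psi$ in U4 or U5, take the sentences $\exists x(x=t\wedge\psi)$ for all ground terms $t$. They say that $\forall x\,\psi$ holds in the substructure generated by the constants. This settles the two classes with prefix $\exists$.

For $[\exists\forall,(1),(1)]$ we reduce from tiling $\mathbb N^2$ by Wang tiles [3], at first using many unary relations. A *label* is a triple $(t,i,j)$, where $t$ is a tile and $i,j\in\mathbb Z_3$. The labels $(t,i,j)$ and $(t',i+1,j)$ *clash* if $t'$ cannot be the right neighbour of $t$. Vertical clashes are defined likewise. Take the following sentences, for all $n,m\ge0$ and all clashing labels $\mu,\nu$:
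$$\forall x\big((A_0(x)\to A(x)\wedge A(fx))\wedge(B_0(x)\to B(x)\wedge B(fx))\big),$$
$$\exists x\Big(\big(\textstyle\bigvee_tT_{(t,n,m)}(x)\big)\wedge A_0(f^nx)\wedge B_0(f^mx)\Big),$$
$$\exists y\forall x\,\neg\Big(\big((Q(y)\wedge T_\mu(x))\vee(\neg Q(y)\wedge T_\nu(x))\big)\wedge A(f^nx)\wedge B(f^mx)\Big).$$
This theory is regular.

In a model, choose a witness and a tile for each cell $(n,m)$ using the second family. The witnesses of $(n,m)$ and $(n+1,m)$ both satisfy $A(f^{n+1}x)\wedge B(f^mx)$. By the third family, their labels do not clash. The same holds vertically, so we have a tiling.

Conversely, given a tiling, take one infinite $f$-path for each cell $(n,m)$. Put the cell's label at position $0$, $A_0$ at position $n$, and $B_0$ at position $m$. Take the least $A$ and $B$ satisfying the first sentence, and let $Q$ be non-empty and proper. Labelled elements satisfying the same formula $A(f^nx)\wedge B(f^mx)$ come from one $2\times2$ square, so their labels do not clash. A suitable $y$ therefore always exists.

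It remains to code the relations, say $P_1,\dots,P_r$, by a single relation $P$. Put $q=2r+3$ and $I(x)=P(x)\wedge P(fx)$. Replace $f$ by $f^q$, and then $P_a(t)$ by $P(f^{2a+1}t)$. Relativise the quantifiers to $I$, and add $\forall x(I(x)\to I(f^qx))$.

A model of the new theory gives a model of the old one on the set $I$. In the other direction, stretch each element into a path carrying the bits $1,1,0,P_1,0,\dots,P_r,0$. ∎

## 5 Decidable classes with function symbols

### 5.1 Existential formulae without equality

**Theorem 5.1.** *Disjunctive satisfiability is decidable for D6.*

*Proof.* Give each quantifier occurrence of a formula its own fresh constant. The formula is satisfiable exactly when some choice of disjuncts leaves no complementary pair of literals.

For each literal production that generates infinitely many literals, keep just one of them. Choose the kept atoms to have pairwise different sizes, all larger than the atoms of the other productions. After this replacement, a kept literal shares its atom size only with literals of the same sign. So no complementary pair is created, and the restricted theory has a satisfiable member if the original does.

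Only finitely many atoms now occur. The *shape* of an atom is obtained by erasing its constants and variables. Replace each atom by a new relation symbol for its shape, applied to the erased symbols in order. This preserves complementary pairs and their absence. It produces a regular theory in D3, so Proposition 3.4 applies. ∎

### 5.2 Disjunctive satisfiability of EUF formulae

We use a theorem on tree automata with global disequality constraints.

**Theorem 5.2** (Filiot, Talbot and Tison [9]; see also [1]). *Suppose we are given a tree automaton and a set of pairs $(q,q')$ of distinct states. It is decidable whether some tree has an accepting run in which, for each given pair, every subtree at a position in state $q$ differs from every subtree at a position in state $q'$.*

**Lemma 5.3.** *Suppose we are given a term grammar with constants $C$, and finitely many pairs $(X_i,c_i)$ of a non-terminal and a constant. It is decidable whether there is an algebra in which the constants are distinct and each $c_i$ is the value of a term of $L(X_i)$.*

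*Proof.* A *reduced system* is a set of rewrite rules $t\to c$, with $t$ a non-constant ground term and $c\in C$, such that the left side of one rule is never a subterm of the left side of another. We claim that the algebra exists if and only if some reduced system rewrites a term of each $L(X_i)$ to $c_i$.

A reduced system terminates and has no overlaps, so it is confluent. The constants are normal forms, so they stay distinct in the quotient of the term algebra.

Conversely, suppose we are given the algebra. Take the rule $t\to c$ whenever the non-constant term $t$ has value $c$ and no proper non-constant subterm of $t$ has the value of a constant. This system is reduced. By induction on size, it rewrites every term with value $c$ to $c$. This proves the claim.

We next bound the number of rules, using the standard saturation procedure for ground rewriting (cf. [7]). For a set $\Phi$ of extra productions $X\to c$, let $L_\Phi(X)$ be the language of $X$ in the enlarged grammar. Start with $\Phi=\varnothing$. Repeatedly add $X\to c$ whenever some rule $t\to c$ has $t\in L_\Phi(X)$.

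At the end, $L_\Phi(X)$ is exactly the set of terms reachable from $L(X)$ by rewriting. It is closed under rewriting, because every subterm of a generated term is generated by a non-terminal. It contains only reachable terms, by induction on the additions.

Let $r$ be $|C|$ times the number of non-terminals. There are at most $r$ additions, and each uses one rule. So a subsystem with at most $r$ rules yields the same $\Phi$.

The *behaviour* of a rule $t\to c$ consists of $c$ and the set of all pairs $(X,\Phi)$ with $t\in L_\Phi(X)$. There are finitely many behaviours, and saturation depends only on the behaviours of the rules. The possible left sides for a given behaviour form an effectively regular set.

Try every list of $j\le r$ behaviours whose saturation gives $c_i\in L_\Phi(X_i)$ for all $i$. It remains to decide whether terms $t_1,\dots,t_j$ can be chosen from the corresponding regular sets so that none is a subterm of another.

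Build an automaton for the trees $\#(t_1,\dots,t_j)$, where $\#$ is a new symbol. Use disjoint state sets for the arguments, with a special state at the root of each. Pair each special state with every state of every other argument, and apply Theorem 5.2. ∎

**Theorem 5.4.** *Disjunctive satisfiability is decidable for D7, and in particular for quantifier-free formulae.*

*Proof.* By Lemma 2.1 we may assume that $T$ is ground. Call a set $I$ of literal productions *sufficient* if some derivation evaluates to true when precisely the leaves produced by $I$ are read as true. This is an emptiness test for a tree automaton.

A structure satisfies $\bigvee T$ exactly when, for some sufficient $I$, every production in $I$ generates a true literal. This holds because the connectives are monotone and the same literal can be used at every occurrence of a production.

For each sufficient $I$, name the arguments of these finitely many literals by fresh constants. Guess which constants, old or new, are equal, and identify them. Check that the resulting literals on constants are consistent with the remaining constants being distinct. What is left is an instance of Lemma 5.3. ∎

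### 5.3 One function and boundedly many quantifiers

The last argument fails under a universal quantifier, since different assignments may need different literals from the same production. We first show that derivations of bounded height suffice, provided we add certain disjunctions to them.

Consider a grammar with productions $A\to B\wedge C$, $A\to B\vee C$ and finitely many productions $A\to\lambda$, where $\lambda$ is a literal. Assume that every non-terminal generates a formula. Write $B^*$ for the disjunction of all formulae generated by $B$.

In a derivation tree, the nodes are labelled by non-terminals. Let $u$ be an ancestor of $v$, possibly $v$ itself. A node *hangs* from the path from $u$ to $v$ if it is off the path and its parent is a node of the path other than $v$. Let $D(u,v)$ be the set of labels of nodes hanging from this path at disjunctions. Let $D(v)=D(u,v)$, where $u$ is the topmost ancestor with the same label as $v$. Define
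$$\hat v=v^\circ\vee\bigvee_{B\in D(v)}B^*.$$
Here $v^\circ$ is the literal at $v$ if $v$ is a leaf. Otherwise it is $\hat v_1\wedge\hat v_2$ or $\hat v_1\vee\hat v_2$, according to the production at $v$, where $v_1,v_2$ are the children. For a tree $t$, let $\hat t$ be the formula at its root.

**Lemma 5.5.** *There is a number $H$, computable from the number of non-terminals, with the following property. For every set $V$ of valuations of the literals, some generated formula is true throughout $V$ if and only if $\hat t$ is true throughout $V$ for some derivation tree $t$ of height at most $H$.*

*Proof.* **Only if.** The *state* of a node $v$ consists of its label and a partial map. The map sends each label $B$ on the path from the root to $v$ to $D(u_B,v)$, where $u_B$ is the topmost occurrence of $B$ on that path. The state of a node and its production determine the states of its children. Let $H$ be the number of possible states.

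Shorten a given derivation from the root downwards. At a node $v$, substitute the subtree of a lowest descendant $v'$ with the same state, and then treat the children of $v'$ in the same way. The states of surviving nodes do not change, and no state repeats along a branch.

By induction from the leaves, the original formula at $v$ implies $\hat v$ in the shortened tree. Indeed, if the original formula at $v$ is true, there are two possibilities. If the original formula at $v'$ is true, induction gives $v^\circ$. Otherwise a true formula hangs at a disjunction between $v$ and $v'$, and its label belongs to $D(v')=D(v)$.

**If.** Say that a non-terminal, or a node with that label, *covers* a set $W$ of valuations if one formula generated by it is true throughout $W$. Call a node $v$ of $t$ *$W$-good* if the following formulae are true throughout $W$: the formula $\hat v$, and the formula $\hat z$ for every node $z$ hanging at a conjunction from the path from the root to $v$. Ancestors of $W$-good nodes are $W$-good.

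We prove by induction on $|W|$ that every $W$-good node covers $W$. Applied to the root, this proves the lemma. The case $W=\varnothing$ is trivial.

Call a $W$-good node *bad* if it does not cover $W$, and suppose that bad nodes exist. Start at a topmost one, and descend through bad children to a bad node $v$ with no bad child.

Suppose first that $v^\circ$ is true throughout $W$.

- If $v$ is a leaf, its literal covers $W$.
- If $v$ is a conjunction, both children are $W$-good and not bad, so both cover $W$.
- If $v$ is a disjunction, then $W=W_1\cup W_2$, where $v_i$ is $W_i$-good. Each $v_i$ covers $W_i$: by induction if $W_i\ne W$, and because it is not bad otherwise.

In every case $v$ covers $W$, a contradiction.

Otherwise, some $w\in W$ satisfies $B^*$ for some $B\in D(v)=D(u,v)$. The node $u$ is $W$-good and has the label of $v$, so it is bad. By the choice of the starting node, $u$ lies on our descent. Hence the disjunction $z$ at which $B$ hangs also lies on the descent, and is bad.

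But $B$ covers $\{w\}$. The other child of $z$ is $W$-good, so by induction it covers $W\setminus\{w\}$. Thus $z$ covers $W$, again a contradiction. ∎

We shall reduce D8 to the existential theory of $(\mathbb Z,0,1,+,<,\mid)$, where $\mid$ is divisibility. This theory is decidable by Bel'tyukov [2] and Lipshitz [13]. The next lemma removes the inner quantifiers. Formulae with a single variable divisor were studied by Bozga and Iosif [5]; we prove the form that we need.

**Lemma 5.6.** *Let $\psi(\bar z)$ be a first order formula over $(\mathbb Z,+,<,D)$, with $D$ unary. One can compute a quantifier-free formula $\psi'$ over $(\mathbb Z,0,1,+,<,\mid)$ such that, for all $p\ge1$ and all $\bar z$, the formula $\psi(\bar z)$ holds with $D=p\mathbb Z$ if and only if $\psi'(p,\bar z,\bar z\bmod p)$ holds.*

*Proof.* We may assume that the atoms are $x+y=z$, $x<y$ and $D(x)$. Write each variable as $z=pz'+z''$, with $0\le z''<p$.

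After distinguishing whether an addition has a carry, each atom is a Boolean combination of two kinds of Presburger formulae. Those of the first kind mention only quotients. Those of the second kind mention only remainders and $p$. Boolean operations preserve this form. So does existential quantification: pass to disjunctive normal form, and quantify the quotient and the remainder separately.

Apply Presburger quantifier elimination to both kinds. Multiply each inequality and congruence of the first kind by $p$, and replace $pz'$ by $z-z''$. A congruence modulo a constant $m$ becomes a divisibility by $mp$. ∎

**Theorem 5.7.** *Disjunctive satisfiability is decidable for D8.*

*Proof.* By Lemma 2.1, we must decide whether some $\forall\bar x\,\theta$ with $\theta\in L$ is satisfiable, where $L$ is regular and quantifier-free.

**Describing the formula.** The literals of a literal production split effectively into finitely many non-empty families
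$$\{f^iv=f^jv':i\in U,\ j\in U'\}\qquad\text{or}\qquad\{f^iv\ne f^jv':i\in U,\ j\in U'\}.$$
Here $v,v'$ are variables or constants, and $U,U'$ are ultimately periodic. Choose $b_0$ so that every family has a member with exponents at most $b_0$.

For each $b\ge b_0$, restrict the grammar to literals with exponents at most $b$ and apply Lemma 5.5. The bound $H$ does not depend on $b$. So it suffices to decide whether $\forall\bar x\,\hat t$ is satisfiable for some $b\ge b_0$ and some derivation $t$ of height at most $H$ in the restricted grammar.

Apart from the exponents at the leaves, there are finitely many choices for $t$. Fix one, and treat these exponents and $b$ as integer unknowns.

Each $B^*$ is a Boolean combination of statements of the form "some literal of this family, with exponents at most $b$, is true". The combination is computable and does not depend on $b$. Indeed, the non-terminals $B$ with $B^*$ true form the least set that contains those directly producing a true literal and is closed under the Boolean productions. Thus $\hat t$ is a fixed Boolean combination of conditions, each concerning only two variables or constants.

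**Describing the model.** A satisfiable universal sentence has a model generated by its set $C$ of constants. Such a model has at most $|C|$ elements with two or more preimages. To see this, trace the orbits of the constants in turn, stopping each at the first element already seen.

Cut the model at these elements and at the constants. This divides it into at most $2|C|$ *segments*, along which $f$ is the successor. A segment is either infinite, or has a length $\ell_i\ge1$ and leads to the start of a segment.

There are finitely many ways to arrange the segments and the constants. Fix one, and treat the $\ell_i$ as further unknowns. Every choice of positive lengths gives a structure, whose elements we name by a segment and an offset.

Each connected component has at most one cycle. Its length $p$ is a sum of some of the $\ell_i$; put $p=1$ if there is no cycle. For $x$ and $z$ in given segments, the least $\delta$ with $f^\delta x=z$, when it exists, is Presburger definable from the offsets and lengths. Moreover, $f^ix=z$ holds exactly when this $\delta$ exists and either

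- $i=\delta$, or
- $z$ is on the cycle, $i\ge\delta$ and $p\mid i-\delta$.

Hence, within a component, every condition in $\hat t$ is first order definable over $(\mathbb Z,+,<,p\mathbb Z)$. For arguments in different components, its truth value is a known constant.

**Reduction to arithmetic.** Split $\exists\bar x\,\neg\hat t$ according to the segments containing the variables, and pass to disjunctive normal form. Each disjunct separates into one formula for each component, so each of these formulae involves only one modulus. Apply Lemma 5.6 to each, and negate the result.

This expresses $\forall\bar x\,\hat t$ by a quantifier-free formula in the unknowns and their remainders modulo the cycle lengths. The relation $r=z\bmod p$ is expressed by $0\le r<p\wedge p\mid z-r$. The ranges of the unknowns are Presburger definable. Quantifying the unknowns and the remainders existentially gives a sentence that is decidable by [2, 13]. ∎

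## 6 Completing the classification

*Proof of Theorem 1.1.* Section 2 and Theorems 4.2, 4.4 and 4.5 give the undecidable classes. Proposition 3.4 and Theorems 5.1, 5.4 and 5.7 give the decidable ones. Suppose that $\mathcal C$, with prefix set $\Pi$, contains none of U1–U10.

**No function symbols.** If all relation symbols are unary, $\mathcal C$ lies in D1. Otherwise, avoiding U1 gives $\Pi=\exists^a\forall^b\exists^c$ with $a,b,c\in\mathbb N\cup\{*\}$, where we take $c=0$ if $b=0$.

- If $c\ne0$, avoiding U2 and U3 places $\mathcal C$ in D3 or D4.
- If $c=0$ and $b\le2$, then $\mathcal C$ lies in D5.
- In the remaining case, avoiding U6 makes $a$ finite, so $\mathcal C$ lies in D2.

**Some function symbol.** If $\Pi\subseteq\exists^*$, then $\mathcal C$ lies in D6 when equality is absent. When equality is present, avoiding U7 places it in D7.

Now let $\forall\in\Pi$. Avoiding U9 rules out relation symbols, so equality is present. Avoiding U4 and U5 leaves a single unary function. Avoiding U10 gives $\Pi=\exists^a\forall^b$, and avoiding U7 and U8 makes $a$ and $b$ finite. So $\mathcal C$ lies in D8. ∎

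*Proof of Theorem 1.2.* Undecidability follows from Section 2 and Theorem 4.2. Suppose that $\mathcal C$ contains none of the listed classes and does not lie in D1. As above, $\Pi=\exists^a\forall^b\exists^c$, and either $c=0$ or $\mathcal C$ lies in D3 or D4. We show that a case of Proposition 3.5 applies.

If $b=0$, case 2 applies. If $a,b,c$ are all finite, case 3 applies. Otherwise $b\ne0$ and one of the following holds.

- $b=*$. Then $c=0$, and avoiding V3 gives $a=0$. This is case 1.
- $a=*$. Avoiding V1 and V4 gives $b=1$ and no equality. This is case 4.
- $c=*$. If $a=0$, this is case 2. If not, avoiding V2 and V5 gives case 4. ∎

**Corollary 6.1.** *Among the seven maximal standard classes that are decidable for single formulae, disjunctive satisfiability is decidable only for Gödel's class D4. Conjunctive satisfiability is decidable for none.*

*Proof.* We go through the list in [4]. The class D4 contains V1. The class $[\exists^*\forall^*,\mathrm{all},(0)]_=$ contains U6 and V1. The classes $[\mathrm{all},(\omega),(\omega)]$ and $[\exists^*\forall\exists^*,\mathrm{all},\mathrm{all}]$ contain U9 and $[\exists\forall,(1),(1)]$. Finally, $[\exists^*,\mathrm{all},\mathrm{all}]_=$, $[\mathrm{all},(\omega),(1)]_=$ and $[\exists^*\forall\exists^*,\mathrm{all},(1)]_=$ all contain U7. ∎

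## 7 Related work

The closest work is [14]. It supplies the two problems, the model checking algorithm behind Lemma 3.1, and the encoding of runs by requantification. The first step of Theorem 5.4, which separates the Boolean structure from the literals, follows its treatment of the conjunctive problem.

Jin and Mathur [12] replace regular grammars by higher-order recursion schemes. They extend the decidability results of [14] for function-free and coherent formulae to every order. They also show that both problems are undecidable for quantifier-free theories from order one onwards. Theorem 5.4 settles the disjunctive problem at order zero. Caulfield et al. [6] study a different problem about grammars and uninterpreted functions, in which a generated term must make a given specification valid.

Random structures with extension properties were used by Fagin [8], and by Gurevich and Shelah [11] for the Gödel class. The bounded model property for purely existential formulae, on which [14] relies, comes from Rosen and Weinstein [16]. The special treatment of uniquely realised types in D5 is borrowed from two-variable logic [10].

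## 8 Conclusions and Future Work

With constants allowed, disjunctive satisfiability of regular theories is now classified for all standard classes, and conjunctive satisfiability for all function-free ones.

The conjunctive classification with function symbols remains incomplete. For example, we do not settle $[\forall\exists,(0),(1)]_=$ or $[\forall\exists^*,(1),(1)]$. We have also left open the exact complexity of the decidable cases, and the classification when constants and free variables are forbidden.
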